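\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lm}{\Lambda}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ts}{\mathfrak{S}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\qed\par\medskip}

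\title{\sc A Short Proof of the Noncommutative Main Conjecture for Abelian-by-$\mZ_p$ Pro-$p$ Extensions of Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $F_\infty/F$ be an admissible $p$-adic Lie extension of totally real fields satisfying the hypothesis $\mu=0$. Suppose that its Galois group is $H\rtimes\mZ_p$, with $H$ abelian and pro-$p$. Kakde proved the Main Conjecture for $F_\infty/F$ when this group is of ``special type''. We give a short proof of his theorem, including uniqueness, which does not need that restriction. Starting from the abelian Main Conjecture, we lift the $p$-adic zeta function through one central extension of order $p$ at a time. Each step solves one norm equation in a commutative ring. The integral logarithm is not used, and the single congruence between zeta functions that is required is proven with elliptic modular forms.
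\end{abstract}

\tableofcontents

\section{Introduction}
The noncommutative Main Conjecture for a totally real field asks for an element of a $K_1$ group which interpolates Artin $L$-values and is a characteristic element for an Iwasawa module. Kakde \cite{Kakde1} established it for a family of groups containing $\mZ_p\rtimes\mZ_p$ and the Heisenberg group. Our purpose is to show that in these cases the passage from the abelian Main Conjecture to the noncommutative one takes only a few short arguments.

\subsection{The Main Conjecture}\label{formal}
Throughout, $p$ is an odd prime, $F$ is a totally real number field and $F^{cyc}$ is its cyclotomic $\mZ_p$-extension. Let $F_\infty/F$ be an \emph{admissible} $p$-adic Lie extension. This means that $F_\infty$ is totally real, contains $F^{cyc}$, is unramified over $F$ outside a finite set $\Sigma$ of finite primes, and is Galois over $F$ with group a $p$-adic Lie group. We fix $\Sigma$, which necessarily contains the primes above $p$, and use the same letter for the primes above it in extensions of $F$. Put
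\[
G=\Gal(F_\infty/F),\qquad H=\Gal(F_\infty/F^{cyc}),\qquad \G=G/H .
\]
We always assume that $H$ is pro-$p$, so that the Iwasawa algebra $\lm(G)=\mZ_p[[G]]$ is a local ring. Let $S$ be the Ore set of \cite{CFKSV}. It consists of those $s$ for which $\lm(G)/\lm(G)s$ is finitely generated over $\lm(H)$. There is an exact sequence
\begin{equation}\label{loc}
\lm(G)^\times\longrightarrow K_1(\lm(G)_S)\xrightarrow{\ \partial\ }K_0(\lm(G),\lm(G)_S)\longrightarrow 0 .
\end{equation}
This is the localisation sequence of $K$-theory, combined with two facts. The units of a semilocal ring surject onto its $K_1$ (\cite{CR}, theorem 40.31). Also $K_0(\lm(G))=\mZ$ injects into $K_0(\lm(G)_S)$, since $\lm(G)_S$ maps to the field of fractions of $\lm(\G)$.

Let $X$ be the Galois group over $F_\infty$ of its maximal abelian $p$-extension unramified outside $\Sigma$. The complex
\[
C(F_\infty/F)=R\mathrm{Hom}\big(R\G_{\acute et}(\mathrm{Spec}\,\mO_{F_\infty}[1/\Sigma],\mQ_p/\mZ_p),\mQ_p/\mZ_p\big)
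\]
has cohomology $X$ in degree $-1$ and $\mZ_p$ in degree $0$. It is perfect over $\lm(G)$, and its formation commutes with derived base change to quotients of $G$ (\cite{FK}, section 1.6).

\begin{definition}\label{mu}
The hypothesis $\mu=0$ is the condition that $X$ be finitely generated over $\lm(H)$.
\end{definition}

We assume this from now on. It is exactly the condition under which $C(F_\infty/F)$ has a class in $K_0(\lm(G),\lm(G)_S)$, so the conjecture below cannot be stated without it. (The 2008 preprint of \cite{Kakde1} phrases the hypothesis with an unramified Iwasawa module, and passes at once to definition \ref{mu}. Our convention agrees with \cite{Kakde2}.)

An element $f$ of $K_1(\lm(G)_S)$ has a value $f(\rho)\in\bar\mQ_p\cup\{\infty\}$ at each continuous $p$-adic representation $\rho$ of $G$ (\cite{CFKSV}, section 3). Finite values multiply under direct sums, and $(xf)(\rho)=\det\rho(x)\cdot f(\rho)$ for $x\in\lm(G)^\times$. Let $\kappa$ be the cyclotomic character and let $L_\Sigma(\rho,s)$ be the Artin $L$-function without its Euler factors at $\Sigma$. Consider two conditions on $f$:

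\medskip
\noindent Z1) $\partial(f)=-[C(F_\infty/F)]$.

\noindent Z2) $f(\rho\kappa^r)=L_\Sigma(\rho,1-r)$ for all Artin representations $\rho$ of $G$ and all $r>0$ divisible by $p-1$.

\begin{conjecture}[Main Conjecture]
Exactly one element of $K_1(\lm(G)_S)$ satisfies Z1) and Z2).
\end{conjecture}

For an open subgroup $V$ of $G$ containing $H$, let
\[
\theta_V:K_1(\lm(G)_S)\longrightarrow K_1(\lm(V)_S)\longrightarrow\lm(V^{ab})_S^\times
\]
be the norm followed by the projection. One has $\theta_V(f)(\chi)=f(\Ind_V^G\chi)$. The complexes and the $L$-functions have the matching functorial properties. Hence, if $f$ satisfies either of Z1) and Z2), then $\theta_V(f)$ satisfies the same condition for the extension with group $V^{ab}$. The same is true of the image of $f$ when $G$ is divided by a closed normal subgroup contained in $H$. All these extensions inherit the hypothesis $\mu=0$.

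\subsection{The abelian case}
Like the earlier proofs, ours begins with the following theorem.

\begin{theorem}[Deligne--Ribet, Wiles]\label{abelian}
Let $G$ be abelian and $H$ finite. Exactly one element $\zeta$ of $K_1(\lm(G)_S)=\lm(G)_S^\times$ satisfies Z2). It satisfies Z1) as well, and $(1-g)\zeta\in\lm(G)$ for all $g\in G$.
\end{theorem}

The pseudomeasure $\zeta$ is constructed in \cite{DR} and \cite{Serre2}. Property Z1) is the usual reformulation of theorems 1.3 and 1.4 of \cite{Wiles}; see also \cite{Kakde2}, section 3. Indeed, let $f$ satisfy Z1). By Wiles, each character $\psi$ of $H$ sends $\zeta/f$ to a unit of $\mZ_p[\psi][[\G]][1/p]$, and the trivial character sends it to a unit of $\lm(\G)$. So $\zeta/f$ lies in $\lm(G)_S\cap\lm(G)[1/p]=\lm(G)$, and it is a unit of this local ring.

\subsection{Earlier proofs and the present strategy}
Burns and Kato proposed to choose an $f$ satisfying Z1) and to correct it by a unit of $\lm(G)$, using theorem \ref{abelian} for the abelian subquotients of $G$ (see \cite{Burns}). Kato \cite{Kato} did this for Heisenberg groups, Ritter and Weiss \cite{RWex} for pro-$p$ groups with an abelian subgroup of index $p$, and Kakde \cite{Kakde1} for groups of special type. Existence for arbitrary $G$, under $\mu=0$, was later obtained by Ritter and Weiss \cite{RWmain} in dimension 1, extended to all dimensions by Burns \cite{Burns}, and proven independently by Kakde \cite{Kakde2}. Venjakob \cite{Venjakob} compares the methods. These proofs extend the integral logarithm of Oliver and Taylor to the $p$-adic completion of $\lm(G)_S$, and they study its kernel, its image and its behaviour under norms. They then verify congruences between abelian zeta functions with the $q$-expansion principle for Hilbert modular forms.

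We keep the idea of correcting $f$ by a unit, but make the corrections small. Let $H$ be finite and abelian, and let $A$ be its centraliser. We choose a central commutator $c$ of order $p$ and assume, by induction, that $f$ is already correct modulo $c$. The remaining error is then one unit $u\equiv1 \pmod{c-1}$ of the commutative ring $\lm(A)$. Three facts remove it.
\begin{enumerate}
\item Every $f$ satisfies a transfer congruence modulo traces (proposition \ref{det}). A formal Euler product reduces this to elements of the form $1-gt^j$, where it can be read off.
\item The abelian zeta functions satisfy the same congruence (proposition \ref{zeta}). It follows that $u-1$ is a trace.
\item Such a $u$ is the norm of a unit congruent to $1$ modulo $c-1$ (proposition \ref{norm}). An explicit power series gives this unit.
\end{enumerate}

The closest earlier work is that of Ritter and Weiss. The statements in 1 and 2 are the cyclic cases of propositions 5 and 6 of \cite{RWmain}. The first goes back to Wall \cite{Wall}, and the second is in \cite{Kakde1} for groups of special type. Comparing a central quotient with one abelian normal subgroup is also the idea of \cite{RWex} and of theorem 7 of \cite{RWmain}, where it is applied to the integral logarithm. The count of orbits in lemma \ref{orbits} is taken from \cite{RWcong} and \cite{Kakde1}. The ordinary logarithm on the ideal generated by $c-1$ is a standard tool from Oliver's book \cite{Oliver}. Our Euler product is the familiar factorisation of big Witt vectors, and is related to Amitsur's determinant formula \cite{Amitsur}. Restricting Eisenstein series to $\mQ$ is the method of Klingen, Siegel and Serre \cite{Serre1}.

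As far as we know, the new points are the replacement of the integral logarithm by 3, the proof of 1, and the deduction of 2 from the integrality of the classical diamond operators.

\subsection{The result}
\begin{theorem}\label{main}
Let $F_\infty/F$ be an admissible $p$-adic Lie extension for which the hypothesis $\mu=0$ holds and $H$ is an abelian pro-$p$ group. Then exactly one element of $K_1(\lm(G)_S)$ satisfies Z1) and Z2).
\end{theorem}

The main theorem of \cite{Kakde1} is this statement with the additional assumption that $G$ is of special type (see section \ref{examples}). Besides the formalism of section \ref{formal} and theorem \ref{abelian}, we quote two standard facts about modular forms, stated in section \ref{forms}, and the continuity of $K_1$, stated in section \ref{limit}. Sections 2 and 3 are purely algebraic. Section 4 proves existence for finite $H$, and section 5 completes the proof.

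\section{Algebraic Preliminaries}
We write $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Two subgroups and a central commutator}\label{groups}
Let $G$ be a non-abelian pro-$p$ group with a finite abelian normal subgroup $H$ such that $G/H$ is topologically cyclic. In this subsection $G$ may be finite. The centraliser $A$ of $H$ is abelian, because $H$ is central in $A$ and $A/H$ is topologically cyclic. The quotient $Q=G/A$ is cyclic of some order $p^e>1$, and it acts on $A$ by conjugation. Fix $\sigma\in Q$ of order $p$, and let $U$ be the inverse image of $\langle\sigma\rangle$ in $G$. We shall often use the fact that \emph{every non-trivial subgroup of $Q$ contains $\sigma$}.

The transfer $\ver:U^{ab}\to A$ commutes with conjugation by $G$, and is given by
\begin{equation}\label{transfer}
\ver(g)=g^p\quad(g\in U\setminus A),\qquad \ver(a)=\prod_{i=0}^{p-1}\sigma^i(a)\quad(a\in A).
\end{equation}
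The group $[U,U]=\{\sigma(a)a^{-1}:a\in A\}$ is finite, non-trivial and normal in $G$. It therefore contains an element $c$ of order $p$ which is central in $G$. We fix $c$ and $a_0\in A$ with
\[
\sigma(a_0)=ca_0,\qquad\text{and put}\qquad \pi=c-1 .
\]

\begin{lemma}\label{reps}
An irreducible Artin representation $\rho$ of $G$ either is trivial on $c$ or is induced from a character of $A$.
\end{lemma}
\begin{pf}
Let $\chi$ be a character of $A$ occurring in $\rho$. If the scalar $\rho(c)$ is not $1$, then $\chi(\sigma(a_0))\ne\chi(a_0)$. The stabiliser of $\chi$ in $Q$ does not contain $\sigma$, so it is trivial. Hence $\Ind_A^G\chi$ is irreducible and equals $\rho$.
\end{pf}

\begin{lemma}\label{exp}
Let $\mO=\mZ_p[\langle c\rangle]$. Then $\pi^j/j!\in\pi\mO$ for all $j\ge1$. If $J$ is the maximal ideal of $\lm(A)$ or of $\lm(G)$, the series $\exp$ and $\log$ give inverse bijections between $\pi J$ and $1+\pi J$. For $\lm(A)$ they are homomorphisms.
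\end{lemma}
\begin{pf}
From $(1+\pi)^p=1$ we get $\pi^p\in p\pi\mO$. Hence $\pi^j\in p^i\pi\mO$ with $i=\lfloor (j-1)/(p-1)\rfloor\ge v_p(j!)$. Thus $\exp(\pi Y)-1$ and $\log(1+\pi Y)$ lie in $\pi Y\mO[[Y]]$. We may substitute elements of $J$ in these series and in the usual formal identities between them.
\end{pf}

\subsection{Localisation and the trace ideal}\label{traces}
From here until the end of section \ref{normsection} we assume also that $G/H\cong\mZ_p$. Write $G=H\rtimes\G$ and let $\g$ be a topological generator of $\G$. Then $A=H\times Z$, where $Z=\G^{p^e}$ is central. Put $\ts=\lm(Z)\setminus p\lm(Z)$.

\begin{lemma}\label{central}
We have $\lm(G)_S=\ts^{-1}\lm(G)$, and this ring is semilocal. The same holds for $A$, $U$ and $U^{ab}$.
\end{lemma}
\begin{pf}
The algebra $\lm(G)$ is finite over $\lm(Z)$, so $\ts\subset S$ by Weierstrass preparation. If $s\in S$, then $\lm(G)/\lm(G)s$ is finitely generated over $\mZ_p$, and so is killed by a monic polynomial in $\g^{p^e}$. Hence $\lm(G)s$ meets $\ts$. This proves the equality. The ring is semilocal because it is finite over the local ring $\ts^{-1}\lm(Z)$.
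\end{pf}

The transfer is the $p$-th power map on $Z$. It therefore preserves $\ts$, and induces a ring homomorphism $\ver:\lm(U^{ab})_S\to\lm(A)_S$. We put
\[
B=\lm(A),\qquad \Tr(b)=\sum_{\tau\in Q}\tau(b),\qquad T=\Tr(B),\qquad T_S=\ts^{-1}T .
\]
Then $T$ is a closed ideal of the ring of invariants $B^Q$, it contains $p^e$, and $T_S$ is an ideal of $B_S^Q$. We regard elements of $B$ as measures on $A$. For a function $\epsilon$ on $A$, we write $Q_\epsilon$ for its stabiliser in $Q$.

\begin{lemma}\label{trace}
(i) $T_S\cap B=T$.

(ii) Let $b\in B^Q$. If $\int\epsilon\,db\in|Q_\epsilon|\mZ_p$ for every locally constant $\epsilon:A\to\mZ$, then $b\in T$.
\end{lemma}
\begin{pf}
(i) The module $B/T=\lm(Z)\otimes_{\mZ_p}(\mZ_p[H]/\Tr\mZ_p[H])$ is a direct sum of modules $\lm(Z)$ and $\lm(Z)/p^i$. No element of $\ts$ is a zero divisor on these.

(ii) Consider the image of $b$ in $\mZ_p[A/Z^{p^j}]$. Its coefficients are constant on $Q$-orbits. Taking $\epsilon$ to be the characteristic function of a coset, we see that each coefficient is divisible by the order of the stabiliser of that coset. So the image is a trace for every $j$. As $T$ is closed, $b\in T$.
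\end{pf}

\section{Three Results on $K_1$}
\subsection{A congruence for determinants}
Let $V$ be $A$ or $U$. The ring $\lm(G)$ is a free left $\lm(V)$-module. For any $y\in\lm(G)$, let $\theta_V(y)$ be the determinant, taken over $\lm(V^{ab})$, of the matrix of right multiplication by $y$. This map is continuous and multiplicative. The same definition applies to $\lm(G)[[t]]$, where $t$ is a central variable. It also applies to $\lm(G)_S$, where on units it gives the map of section \ref{formal}.

Suppose that $g\in G$ has order $m$ modulo $V$. Let $\tau$ run through representatives of $G/V\langle g\rangle$. The elements $\tau g^i$, with $0\le i<m$, form a basis in which $g$ acts by cyclic blocks. Therefore
\begin{equation}\label{euler}
\theta_V(1-gt^j)=\prod_\tau\big(1-\tau g^m\tau^{-1}\,t^{jm}\big).
\end{equation}

\begin{proposition}\label{det}
For every $f\in K_1(\lm(G)_S)$, the elements $\theta_A(f)$ and $\ver\theta_U(f)$ are $Q$-invariant, and
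\[
\theta_A(f)\equiv\ver\theta_U(f)\pmod{T_S}.
\]
\end{proposition}
\begin{pf}
Extend $\ver$ to power series by $\ver(t)=t^p$. We claim that for every $Y\in1+t\,\mZ[G][[t]]$, the series $\theta_A(Y)$ and $\ver\theta_U(Y)$ lie in $1+tB^Q[[t]]$ and are congruent modulo $T[[t]]$. Here $\mZ[G]$ is the abstract group ring.

Since $T$ is an ideal of $B^Q$, the $Y$ with this property form a $t$-adically closed subgroup. The elements $1-gt^j$ generate a dense subgroup: if $Y\equiv1+t^j\sum n_gg \pmod{t^{j+1}}$, then $Y\prod(1-gt^j)^{n_g}\equiv1\pmod{t^{j+1}}$. So we may take $Y=1-gt^j$. Invariance is then clear from (\ref{euler}).

Suppose first that $g$ has order $m>1$ modulo $A$. Then $A\langle g\rangle=U\langle g\rangle$, the order of $g$ modulo $U$ is $m/p$, and $g^{m/p}\in U\setminus A$. By (\ref{transfer}) and (\ref{euler}) the two series are equal.

If instead $g\in A$, then
\[
\theta_A(Y)=\prod_{\tau\in Q}(1-\tau(g)t^j)=\sum_{I\subset Q}(-t^j)^{|I|}\prod_{\tau\in I}\tau(g).
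\]
As $p$ is odd, (\ref{transfer}) and (\ref{euler}) show that $\ver\theta_U(Y)$ is the part of this sum in which $\sigma I=I$. The group $Q$ permutes the other subsets freely, so their contribution is a trace. This proves the claim.

For $y\in\mZ[G]$ take $Y=1+t(y-1)$. Both series are now polynomials, and we may put $t=1$. Thus $\theta_A(y)$ and $\ver\theta_U(y)$ lie in $B^Q$ and are congruent modulo $T$. By continuity this holds for all $y\in\lm(G)$. Finally, by lemma \ref{central}, $f$ is represented by $y/s$, where $y$ and $s$ are elements of $\lm(G)$ which are units in $\lm(G)_S$. We divide the congruence for $y$ by that for $s$.
\end{pf}

\subsection{A norm equation}\label{normsection}
For $x\in B$ we have $\theta_A(x)=\prod_{\tau\in Q}\tau(x)$.

\begin{proposition}\label{norm}
If $u\in1+(T\cap\pi B)$, then $u=\theta_A(x)$ for some $x\in1+\pi B$.
\end{proposition}
\begin{pf}
Write $u=1+\Tr(w)$. The image of $w$ in $B/\pi B=\lm(Z)[H/\langle c\rangle]$ has trace zero. Since $\lm(Z)$ is torsion free, its coefficients add up to zero on each $Q$-orbit in $H/\langle c\rangle$. So this image has the form $\g(\bar b)-\bar b$. After subtracting $\g(b)-b$ from $w$, for a lift $b$ of $\bar b$, we have
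\[
u=1+\Tr(\pi v)\qquad\text{with } v\in B.
\]
The element $\pi a_0=\sigma(a_0)-a_0$ has trace zero. We may therefore subtract an integer multiple of $a_0$ from $v$, and so arrange that $v$ lies in the maximal ideal $J$ of $B$. Put $y=\Tr(v)$, so that $u=1+\pi y$. By lemma \ref{exp} the series
\[
\xi=v\sum_{j\ge1}(-1)^{j-1}\frac{\pi^j}{j}\,y^{j-1}
\]
converges in $\pi J$. As $\pi$ and $y$ are $Q$-invariant, $\Tr(\xi)=\log u$. Then $x=\exp(\xi)$ satisfies $\theta_A(x)=\exp(\Tr\xi)=u$.
\end{pf}

\subsection{Units with trivial determinants}
The next result is needed only for uniqueness. It gives the vanishing of $SK_1(\mZ_p[P])$ for the groups in question, which is a theorem of Oliver (\cite{Oliver}, chapter 7). We include a proof, modelled on his, so that the integral logarithm does not enter through a citation.

\begin{proposition}[Oliver]\label{sk}
Let $P$ be a finite $p$-group having an abelian normal subgroup with cyclic quotient. Let $R=\mZ_p[P]$, and let $D$ be the closure of the commutator subgroup of $R^\times$. If $x\in R^\times$ and $\det\rho(x)=1$ for every representation $\rho$ of $P$ over $\bar\mQ_p$, then $x\in D$.
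\end{proposition}
\begin{pf}
This is clear if $P$ is abelian. Otherwise we use the notation of section \ref{groups} for $P$, and induction on $|P|$. By compactness, $D$ surjects onto the corresponding group for $P/\langle c\rangle$, so we may assume $x\in1+\pi R$. Multiplying by a power of $c=1+\pi\in D$, we may assume $x\in1+\pi J$, where $J$ is the maximal ideal of $R$. Thus $x=\exp(\pi y_0)$ with $y_0\in J$. We establish three properties of the map
\[
\eta:J\longrightarrow R^\times/D,\qquad \eta(y)=\exp(\pi y)D .
\]

(a) \emph{$\eta$ is a homomorphism.} We work with power series $w$ over $\mO$ in two non-commuting variables $Y,Y'$, with constant term $1$. Let $\ell(w)$ be obtained from $\log w$ by identifying words which differ by a cyclic permutation. By the Campbell--Hausdorff formula, $\ell$ is a homomorphism. If $\ell(w)=0$, the lowest homogeneous part of $w-1$ has the form $\sum\alpha_i(m_im_i'-m_i'm_i)$, with $\alpha_i\in\mO$ and non-empty words $m_i,m_i'$. Dividing $w$ by $\prod[1+\alpha_im_i,1+m_i']$ removes this part. By iteration, $w$ is a limit of products of commutators. Apply this to $w=\exp(\pi Y)\exp(\pi Y')\exp(-\pi(Y+Y'))$, and substitute elements of $J$.

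(b) \emph{If $y\in J$ is conjugate to $cy$ under $P$, then $\eta(y)=1$.} The Artin--Hasse series $\mathrm{AH}(Y)=\exp(\sum_{i\ge0}Y^{p^i}/p^i)$ has coefficients in $\mZ_p$. Since $c^p=1$, we have $\exp(\pi y)=\mathrm{AH}(cy)\mathrm{AH}(y)^{-1}$, which is a commutator.

(c) \emph{Let $\Omega$ be the set of $g\in P$ conjugate to $cg$. Then $\eta(\alpha(g-h))=1$ for all $g,h\in\Omega$ and $\alpha\in\mZ_p$.} For $g,h\in P$, write $g\approx h$ if $\eta(\alpha(g-h))=1$ for all $\alpha$. By (a) this is an equivalence relation. If $[h,g]=c$, then conjugation by $hg^{-1}$ multiplies both $g$ and $h$ by $c$, so $g\approx h$ by (b).

Now let $g\notin A$, and choose $m>0$ such that $g^m$ lifts $\sigma$. The element $a=\prod_{i=0}^{m-1}g^ia_0g^{-i}$ satisfies $[h,a]=c$ for all $h\in gA$. So every non-trivial coset of $A$ lies within one equivalence class. Moreover $[g^m,ga_0]=c$, so the class containing $gA$ is the one containing the coset $\sigma$. Thus all elements outside $A$ are equivalent. If $g\in\Omega\cap A$, then $[h,g]=c$ for some $h$, necessarily outside $A$. This proves (c).

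For every $\rho$ we have $\tr\rho(\pi y_0)=\log\det\rho(x)=0$. Hence the image of $y_0$ in the free $\mZ_p$-module on the conjugacy classes of $P$ is fixed by multiplication by $c$. The classes outside $\Omega$ are permuted freely by $\langle c\rangle$. Since $y_0\in J$, it follows that $y_0$ is a $\mZ_p$-linear combination of elements
\[
g-hgh^{-1},\quad (1+c+\dots+c^{p-1})g\quad(g,h\in P),\qquad\text{and}\qquad g-h,\quad pg\quad(g,h\in\Omega).
\]
The map $\eta$ kills multiples of the first kind by (a) and its invariance under conjugation. It kills the second kind because $\pi$ does, the third by (c), and the fourth by (b). So $\eta(y_0)=1$.
\end{pf}

\section{Extensions of Dimension 1}
\subsection{Elliptic modular forms}\label{forms}
Let $M$ be a totally real finite extension of $F$, of degree $m$ over $\mQ$. Let $\epsilon$ be a locally constant $\mZ$-valued function on the Galois group of a totally real abelian extension of $M$ unramified outside $\Sigma$. For $z$ in this group put $\epsilon_z(g)=\epsilon(zg)$. We evaluate $\epsilon$ on ideals prime to $\Sigma$ through the Artin symbol, and write $L_\Sigma(\epsilon,s)$ for the continuation of $\sum\epsilon(\ma)\N\ma^{-s}$. By a \emph{pair} of $M$ we mean $(\ma,\nu)$, where $\ma$ is an integral ideal prime to $\Sigma$ and $\nu\in\ma$ is totally positive. We quote two facts.

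\medskip
\noindent E1) \emph{For even $k\ge4$, the series
\[
E_{M,k}(\epsilon;q)=2^{-m}L_\Sigma(\epsilon,1-k)+\sum_{(\ma,\nu)}\epsilon(\ma)\N\ma^{k-1}q^{\tr_{M/\mQ}\nu}
\]
has rational coefficients. It is a modular form of weight $mk$ on some $\G_1(N)$, where each prime factor of $N$ lies below $\Sigma$ or ramifies in $M$. Let $d>0$ be prime to all such primes, and let $z$ be the Artin symbol of $d\mO_M$. Then the diamond operator $\langle d\rangle$ takes this form to one with constant term $2^{-m}L_\Sigma(\epsilon_z,1-k)$.}

\medskip
This is the restriction to the diagonal of the classical Hilbert Eisenstein series. See \cite{DR}, theorem 6.1, or \cite{RWcong}, proposition 8. The last assertion is the formula given there for the constant term at the cusp of the id\`ele which is $1$ at primes dividing $d$ and $d^{-1}$ elsewhere.

\medskip
\noindent E2) \emph{For any weight and any $N$, the diamond operators preserve the set of modular forms on $\G_1(N)$ whose $q$-expansion at $\infty$ has coefficients in $\mZ_{(p)}$.}

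\medskip
See \cite{DI}, section 12.3, in particular proposition 12.3.11. The level may be divisible by $p$.

\subsection{The congruence between zeta functions}
We return to $F_\infty/F$, and suppose that $H$ is finite and abelian and that $G$ is not abelian. We use the notation of section 2. Let $K$ and $K'$ be the fixed fields of $A$ and $U$, so that $Q=\Gal(K/F)$. Let $n=[K:\mQ]$, which is a multiple of $p^e$. Fix $k=(p-1)p^e$, so that $\kappa^k\equiv1\pmod{p^e}$.

For a locally constant $\epsilon:A\to\mZ$ put
\[
\Phi_\epsilon=E_{K,k}(\epsilon;q)-E_{K',pk}(\epsilon\circ\ver;q^p).
\]
This is a modular form of weight $nk$. Recall that the substitution $q\mapsto q^p$ multiplies the level by $p$ and commutes with diamond operators. Recall also, from class field theory, that $\ver$ takes the Artin symbol of an ideal $\mb$ of $K'$ to that of $\mb\mO_K$.

\begin{lemma}\label{orbits}
Every non-constant coefficient of $\Phi_\epsilon$ is an integer divisible by $|Q_\epsilon|$.
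\end{lemma}
\begin{pf}
The group $Q$ acts on the finite set of pairs $(\ma,\nu)$ of $K$ with $\tr_{K/\mQ}\nu=j$. Since $K/F$ is unramified outside $\Sigma$, a pair fixed by a subgroup of $Q$ comes from the fixed field of that subgroup. In particular the pairs fixed by $\sigma$ are the $(\mb\mO_K,\nu)$, where $(\mb,\nu)$ is a pair of $K'$ with $p\tr_{K'/\mQ}\nu=j$. So the coefficient of $q^j$ is $\sum w(\ma,\nu)$, where
\[
w(\ma,\nu)=\begin{cases}
\epsilon(\ma)\N\mb^{pk-p}(1-\N\mb^{p-1})&\text{if $\sigma$ fixes the pair and $\ma=\mb\mO_K$},\\
\epsilon(\ma)\N\ma^{k-1}&\text{otherwise.}
\end{cases}
\]
The integer $w$ is constant on $Q_\epsilon$-orbits. Suppose that the stabiliser of a pair in $Q_\epsilon$ has order $p^i>1$. Then it contains $\sigma$, and $\mb$ comes from a subfield over which $K'$ has degree $p^{i-1}$. Thus $\N\mb$ is the $p^{i-1}$-th power of an integer prime to $p$, and $p^i$ divides $1-\N\mb^{p-1}$. Hence every orbit contributes a multiple of $|Q_\epsilon|$.
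\end{pf}

Let $\zeta_A\in B_S^\times$ and $\zeta_U\in\lm(U^{ab})_S^\times$ be the elements given by theorem \ref{abelian}. They are fixed under conjugation by $G$, because conjugate characters have the same $L$-function.

\begin{proposition}\label{zeta}
$\zeta_A\equiv\ver(\zeta_U)\pmod{T_S}$.
\end{proposition}
\begin{pf}
Choose an integer $d>1$ prime to $\Sigma$ and to the discriminant of $K$. Let $z'\in U^{ab}$ and $z=\ver(z')\in A$ be the Artin symbols of $d\mO_{K'}$ and $d\mO_K$. Then $z$ is fixed by $Q$, and $\kappa^k(z)=d^{nk}\neq1$. So $1-z$ divides the element $1-z^{|H|}$ of $\ts$, and is a unit of $B_S^Q$. By theorem \ref{abelian},
\[
\lambda=(1-z)\big(2^{-n}\zeta_A-2^{-n/p}\ver(\zeta_U)\big)
\]
lies in $B^Q$. We show that $(1-z)\lambda\in T$.

Let $\epsilon:A\to\mZ$ be locally constant. Put
\[
I(\epsilon)=\int\epsilon\kappa^k\,d\lambda\in\mZ_p,\qquad \Psi=\Phi_\epsilon-d^{nk}\Phi_{\epsilon_z}.
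\]
Write $\epsilon$ as a combination of characters, and note that $\kappa^k\circ\ver=\kappa^{pk}$. Then Z2) gives
\begin{align*}
I(\epsilon)={}&2^{-n}\big(L_\Sigma(\epsilon,1-k)-d^{nk}L_\Sigma(\epsilon_z,1-k)\big)\\
&-2^{-n/p}\big(L_\Sigma(\epsilon\circ\ver,1-pk)-d^{nk}L_\Sigma(\epsilon_z\circ\ver,1-pk)\big).
\end{align*}
By E1), the constant term of $\Psi$ is $I(\epsilon)$, and that of $\langle d\rangle\Psi$ is $I(\epsilon_z)$. In particular $I(\epsilon)\in\mZ_{(p)}$.

Let $\mathcal{E}$ be the Eisenstein series of level $1$ and weight $nk$ with constant term $1$. The weight is divisible by $(p-1)p^e$, so $\mathcal{E}\equiv1\pmod{p^e}$ by the theorem of von Staudt and Clausen. Lemma \ref{orbits}, applied to $\epsilon$ and to $\epsilon_z$ (which have the same stabiliser), now gives
\[
\Psi-I(\epsilon)\mathcal{E}\in|Q_\epsilon|\,\mZ_{(p)}[[q]].
\]
By E2) this remains true after applying $\langle d\rangle$, which fixes $\mathcal{E}$. Taking constant terms, we find $I(\epsilon_z)\equiv I(\epsilon)\pmod{|Q_\epsilon|}$. Since $\kappa^k\equiv1\pmod{p^e}$, this says that
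\[
\int\epsilon\,d\big((1-z)\lambda\big)=\int(\epsilon-\epsilon_z)\,d\lambda\equiv0\pmod{|Q_\epsilon|}.
\]
So $(1-z)\lambda\in T$ by lemma \ref{trace}(ii).

Dividing by $(1-z)^2$ gives $2^{-n}\zeta_A\equiv2^{-n/p}\ver(\zeta_U)\pmod{T_S}$. Finally $2^n\equiv2^{n/p}\pmod{p^e}$, because $p^e$ divides $n$. As $p^e\in T$, the powers of $2$ cancel.
\end{pf}

\subsection{Construction of the $p$-adic zeta function}
\begin{theorem}\label{dimone}
If $H$ is a finite abelian $p$-group, some element of $K_1(\lm(G)_S)$ satisfies Z1) and Z2).
\end{theorem}
\begin{pf}
We use induction on $|H|$. By theorem \ref{abelian} we may assume that $G$ is not abelian. By induction there is an element $\bar\zeta$ satisfying Z1) and Z2) for the extension with group $\bar G=G/\langle c\rangle$.

By (\ref{loc}) we can choose $f\in K_1(\lm(G)_S)$ satisfying Z1). Its image for $\bar G$ differs from $\bar\zeta$ by a unit of $\lm(\bar G)$, and this lifts to a unit of $\lm(G)$. We may therefore assume that $f$ maps to $\bar\zeta$.

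Put $u=\zeta_A/\theta_A(f)$. Numerator and denominator both satisfy Z1), so $u\in B^\times$. Their images for $A/\langle c\rangle$ both satisfy Z2), and hence are equal by theorem \ref{abelian}. Thus $u\in1+\pi B$. Since $c\in[U,U]$, the element $\theta_U(f)$ depends only on $\bar\zeta$. It therefore satisfies Z2), and equals $\zeta_U$. Propositions \ref{det} and \ref{zeta} now give
\[
\theta_A(f)\equiv\ver\theta_U(f)=\ver(\zeta_U)\equiv\zeta_A\pmod{T_S}.
\]
As $\theta_A(f)$ is a unit of $B_S^Q$, we get $u-1\in T_S\cap B=T$, by lemma \ref{trace}(i).

By proposition \ref{norm}, $u=\theta_A(x)$ with $x\in1+\pi B\subset\lm(G)^\times$. The element $\zeta=xf$ satisfies Z1), maps to $\bar\zeta$, and has $\theta_A(\zeta)=\zeta_A$. It therefore satisfies Z2) for representations trivial on $c$ and for representations induced from $A$. By lemma \ref{reps} these include all the irreducible ones.
\end{pf}

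\section{Extensions of Arbitrary Dimension}\label{limit}
We now prove theorem \ref{main}. The group $H$ is a finitely generated $\mZ_p$-module. The subgroups $H^{p^j}$ are open in $H$ and normal in $G$, and every Artin representation of $G$ is trivial on one of them.

\medskip
\noindent{\bf Proof of existence:} Fix $f$ satisfying Z1). Let $W_j$ be the set of $x\in\lm(G)^\times$ such that
\[
\det\big((\rho\kappa^r)(x)\big)\cdot f(\rho\kappa^r)=L_\Sigma(\rho,1-r)
\]
for all Artin representations $\rho$ of $G/H^{p^j}$ and all $r>0$ divisible by $p-1$. These sets are closed and decreasing. They are non-empty by theorem \ref{dimone} and (\ref{loc}), since units of $\lm(G/H^{p^j})$ lift to $\lm(G)$. As $\lm(G)^\times$ is compact, they have a common element $x$. Then $xf$ satisfies Z1) and Z2). \qed

\medskip
\noindent{\bf Proof of uniqueness:} By (\ref{loc}), two solutions differ by the class of some $x\in\lm(G)^\times$. The numbers $L_\Sigma(\rho,1-r)$ in Z2) are non-zero. Indeed, $r\ge2$ is even and $F_\infty$ is totally real, so the functional equation gives $L(\rho,1-r)\ne0$, and the factors removed at $\Sigma$ do not vanish at $1-r$. Hence $\det((\rho\kappa^r)(x))=1$. Letting $r$ tend to $0$ in $\mZ_p$, we get $\det\rho(x)=1$ for every Artin representation $\rho$.

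Let $J$ be the maximal ideal of $\lm(G)$. Each finite ring $\lm(G)/J^i$ is a quotient of $\mZ_p[P]$ for some finite quotient $P$ of $G$. By proposition \ref{sk}, the image of $x$ in $(\lm(G)/J^i)^\times$ is a product of commutators. Fukaya and Kato (\cite{FK}, proposition 1.5.1) show that
\[
K_1(\lm(G))\xrightarrow{\ \sim\ }\varprojlim_i K_1(\lm(G)/J^i).
\]
So the class of $x$ is trivial. \qed

\section{Examples}\label{examples}
Put $G_i=H\rtimes\G^{p^i}$. In \cite{Kakde1}, the group $G$ is said to be of \emph{special type} if $g\mapsto g^p$ induces a homomorphism $G_i^{ab}\to G_{i+1}^{ab}$ for each $i\ge0$.

\medskip
\noindent(1) The pro-$p$ groups $\mZ_p\rtimes\G$ and the $p$-adic Heisenberg group are of special type. For these, and for all other groups of special type, theorem \ref{main} is Kakde's theorem.

\medskip
\noindent(2) Let $H$ be the additive group of $\mZ_p[\mu_p]$, with $\g$ acting as a primitive $p$-th root of unity. Then $G_1$ is abelian. For $h\ne1$ we have $(h\g)^p=\g^p\ne h^p\g^p$, so $G$ is not of special type. Theorem \ref{main} applies to it all the same.

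\medskip
\noindent(3) If $F$ is abelian over $\mQ$ and $H$ is pro-$p$, the hypothesis $\mu=0$ follows from the theorem of Ferrero and Washington \cite{FW}; see \cite{Kakde2}, section 2. For such $F$, theorem \ref{main} is unconditional.

\end{document}
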